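\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\BFGS}{BFGS}

\title{Global and Superlinear Convergence of Riemannian BFGS\\ without Isometric Vector Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
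We prove convergence of the Riemannian BFGS method with vector transports that are not isometric. Existing global convergence theorems require isometry, which excludes the two most natural transports, the differentiated retraction and the orthogonal projection. For uniformly retraction-convex objectives, we show that the method converges $Q$-superlinearly from any starting point and any positive definite initial matrix with either transport. More generally, it does so whenever a dimensionless constant $\mu$, which measures the mismatch between the transport and the differentiated retraction, is less than $1$. The threshold is sharp: on the function $\frac12\|x\|^2$ in the plane, smooth transports with $\mu$ arbitrarily close to $1$ make the method fail, although every line search is exact. For every transport, and without convexity, we also show that a run converging with vanishing steps to a nondegenerate minimizer does so $Q$-superlinearly. The main tool is an affine-invariant Lyapunov function that tolerates nonsummable distortions of the BFGS matrix.
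\end{abstract}

\section{Introduction}

Minimization over a Riemannian manifold arises in eigenvalue computation, low-rank approximation and shape analysis~\cite{AMS,RW}. When only gradients are available, BFGS is a natural choice. In Euclidean space it is supported by Powell's theorem: on a smooth strongly convex function, BFGS with a Wolfe line search converges superlinearly from any starting point and any positive definite matrix~\cite{Powell,BN}.

On a manifold, the BFGS matrix has to be carried from each tangent space to the next. Gabay~\cite{Gabay} used parallel translation for this purpose. Absil, Mahony and Sepulchre~\cite{AMS} introduced the cheaper notion of a vector transport, with two basic constructions: differentiating the retraction, and projecting onto the new tangent space of a submanifold. Qi, Gallivan and Absil~\cite{QGA} tested BFGS with the projection on spheres and Stiefel manifolds. In general, neither construction is isometric.

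The global convergence theory, however, relies on isometry. Ring and Wirth~\cite{RW} extended Powell's theorem to isometric transports. Huang, Gallivan and Absil~\cite{HGA} treated a Broyden class under isometry and a locking condition. Huang, Absil and Gallivan~\cite{HAG18} removed the locking condition and handled nonconvex objectives by cautious updates, again with an isometric transport. The same authors observe in~\cite{HAG17} that the Riemannian quasi-Newton methods proposed so far appear to need isometry for a satisfactory analysis, and they construct special isometric transports for that reason. Other approaches avoid transporting a matrix. They use conjugate gradient or memoryless directions~\cite{SI,SakaiIiduka}, or, as in the recent work of Tian, Hu, Yao and Li~\cite{THYL}, run Euclidean BFGS in a chart and discard the matrix when the chart changes. To our knowledge, it has remained open whether Powell's theorem survives without isometry.

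The obstacle is a lack of summability. The classical proof controls the trace of the matrix, and a non-isometric transport along a step $s_k$ can multiply the trace by $1+O(\|s_k\|)$. Before convergence is known, the line search gives only $\sum\|s_k\|^2<\infty$, so the accumulated factor may be unbounded. The same difficulty affects the local rate, because the usual argument for superlinear convergence starts from summable errors~\cite{BN,RW}.

We replace the trace--determinant potential of Byrd and Nocedal~\cite{BN} by the S-divergence~\cite{Sra} between the matrix and the current Hessian. A transport changes this quantity only additively. The divergence does not control the angle between the step and the gradient, so we combine it with the logarithm of a regularized gradient norm. The combination decreases by a fixed amount at every sufficiently short step. We bound the effect of the update and the effect of moving the reference Hessian separately. This splitting is used by Rodomanov and Nesterov~\cite{RN} in a fixed space, and by Yin, Zhang and Zhang~\cite{YZZ} for projected BFGS updates on moving subspaces, in both cases for local analysis.

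This paper establishes three results.
\begin{enumerate}
\item For every vector transport, a run that converges with vanishing steps to a nondegenerate minimizer converges $Q$-superlinearly (Theorem~\ref{thm:local}). No isometry, locking, cautious update or accurate initial matrix is needed.
\item Under uniform retraction convexity, the method converges globally if the mismatch constant satisfies $\mu<1$, or if the transport is isometric up to second-order terms (Theorem~\ref{thm:global}). The first case contains every differentiated retraction, and the second contains every projection transport.
\item The constant $1$ cannot be increased (Theorem~\ref{thm:counter}). In particular, Powell's theorem is false for general smooth vector transports.
\end{enumerate}

Section~\ref{sec:prelim} fixes the geometric notation, and Section~\ref{sec:method} specifies the method. The convergence theorems are proved in Section~\ref{sec:conv} and the counterexample in Section~\ref{sec:sharp}. Section~\ref{sec:concl} discusses what remains open. Appendix~\ref{app} contains the proofs of three lemmas.

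\section{Preliminaries}\label{sec:prelim}

\subsection{Retractions and vector transports}

Let $\M$ be a smooth $n$-dimensional Riemannian manifold and let $f:\M\to\R$ be smooth. A retraction is a smooth map $R:T\M\to\M$ with $R_x(0)=x$ and $DR_x(0)=I$. The pullback of $f$ and its Hessian at the origin are
\[
f_x:=f\circ R_x,\qquad A_x:=\nabla^2f_x(0).
\]
At a critical point, $A_x$ is the Riemannian Hessian. We represent linear maps in orthonormal bases, so that $\top$ denotes the adjoint. For $A\succ0$ we write $\|v\|_A^2=\ip{Av}{v}$.

A \emph{vector transport} is a family of linear maps $\T_{x,s}:T_x\M\to T_{R_x(s)}\M$ such that
\begin{equation}\label{eq:transport}
\T_{x,s}=DR_x(s)+O(\|s\|).
\end{equation}
Here and below, expansions in $s$ are taken as $s\to0$, uniformly for $x$ in compact sets. Every smooth transport in the sense of~\cite{AMS} satisfies \eqref{eq:transport}, since both maps equal the identity at $s=0$.

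With $g=\grad f(x)$ and $x_+=R_x(s)$, we have $\dist(x,x_+)=O(\|s\|)$ and
\begin{gather}
f_x(s)=f(x)+\ip gs+\tfrac12\ip{A_xs}{s}+O(\|s\|^3),\qquad
\nabla f_x(s)=g+A_xs+O(\|s\|^2),\label{eq:taylor}\\
\T_{x,s}^\top\T_{x,s}=I+O(\|s\|),\qquad
\T_{x,s}^\top A_{x_+}\T_{x,s}=A_x+O(\|s\|).\label{eq:drift}
\end{gather}
The relations \eqref{eq:drift} hold for $DR_x(s)$ by smoothness, and hence for $\T_{x,s}$ by \eqref{eq:transport}.

\subsection{The BFGS update}

For $B\succ0$ and $\ip ys>0$, the update
\[
B^+=\BFGS(B,s,y):=B-\frac{Bss^\top B}{\ip{Bs}{s}}+\frac{yy^\top}{\ip ys}
\]
is positive definite, and
\begin{equation}\label{eq:bfgs}
\det B^+=\frac{\ip ys}{\ip{Bs}{s}}\det B,\qquad
(B^+)^{-1}=\Bigl(I-\frac{sy^\top}{\ip ys}\Bigr)B^{-1}\Bigl(I-\frac{ys^\top}{\ip ys}\Bigr)+\frac{ss^\top}{\ip ys}.
\end{equation}

\section{The Riemannian BFGS method}\label{sec:method}

\subsection{The iteration}

Algorithm~\ref{alg} is the scheme of Ring and Wirth~\cite{RW}, with some freedom in the secant vector and the line search. It transports the matrix as a bilinear form, which preserves symmetry and positive definiteness. We abbreviate $g_k=\grad f(x_k)$, $A_k=A_{x_k}$ and $\T_k=\T_{x_k,s_k}$.

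\begin{algorithm}[htbp]
\caption{Riemannian BFGS with a general vector transport.}\label{alg}
\begin{algorithmic}[1]
\Require $x_0\in\M$ and a symmetric positive definite $B_0$ on $T_{x_0}\M$.
\For{$k=0,1,\ldots$ while $g_k\ne0$}
\State Set $d_k=-B_k^{-1}g_k$ and choose $\alpha_k>0$ by (W) or (A) below.
\State Set $s_k=\alpha_kd_k$ and $x_{k+1}=R_{x_k}(s_k)$, and form a secant vector $y_k\in T_{x_k}\M$.
\If{$\ip{y_k}{s_k}>0$ and $\T_k$ is invertible}
\State Set $B_k^+=\BFGS(B_k,s_k,y_k)$ and $B_{k+1}=\T_k^{-\top}B_k^+\T_k^{-1}$. \Comment{regular iteration}
\Else
\State Take any symmetric positive definite $B_{k+1}$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Step size selection}

Fix $0<c_1<\frac12$, $c_1<c_2<1$ and $0<\tau<1$, and put $\varphi_k(\alpha)=f_{x_k}(\alpha d_k)$. The Armijo condition is
\begin{equation}\label{eq:armijo}
\varphi_k(\alpha)\le\varphi_k(0)+c_1\alpha\varphi_k'(0).
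\end{equation}
We allow the two standard rules.
\begin{itemize}
\item[(W)] The step $\alpha_k$ satisfies \eqref{eq:armijo} and $\varphi_k'(\alpha_k)\ge c_2\varphi_k'(0)$. It equals $1$ whenever $\alpha=1$ satisfies \eqref{eq:armijo} and $|\varphi_k'(1)|\le c_2|\varphi_k'(0)|$.
\item[(A)] The step $\alpha_k$ is the first of $1,\tau,\tau^2,\ldots$ that satisfies \eqref{eq:armijo}.
\end{itemize}
Rule (W) includes weak and strong Wolfe searches that try the unit step first.

\subsection{Secant vectors and the mismatch constant}

The basic choice of $y_k$, used in~\cite{RW}, is the \emph{pullback secant}
\[
\widehat y_k:=\nabla f_{x_k}(s_k)-g_k=DR_{x_k}(s_k)^\top g_{k+1}-g_k .
\]
The matrix is moved by $\T_k$, whereas $\widehat y_k$ compares gradients through $DR_{x_k}(s_k)$. The discrepancy is
\[
\xi(x,s):=\bigl(\T_{x,s}-DR_x(s)\bigr)^\top\grad f(R_x(s)),\qquad \xi_k:=\xi(x_k,s_k).
\]
For short steps in a compact set,
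\begin{equation}\label{eq:xi}
\T_k^\top g_{k+1}=g_k+\widehat y_k+\xi_k,\qquad
\xi_k=O\bigl(\|s_k\|\,\|g_k\|+\|s_k\|^2\bigr).
\end{equation}
On a compact set $L$ where $A_x\succ0$, we define the \emph{mismatch constant}
\[
\mu(L):=\lim_{\delta\downarrow0}\ \sup\Bigl\{\frac{\|\xi(x,s)\|_{A_x^{-1}}}{\|s\|_{A_x}}:\ x\in L,\ 0<\|s\|\le\delta\Bigr\}.
\]
It is unchanged if $f$ is rescaled or the Riemannian metric is replaced by another one. It vanishes if $\T_{x,s}=DR_x(s)+O(\|s\|^2)$.

We call the secant vectors \emph{admissible} if, for short steps in a compact set,
\begin{equation}\label{eq:admissible}
y_k=\widehat y_k+O\bigl(\|s_k\|\,\|g_k\|+\|s_k\|^2\bigr).
\end{equation}
By \eqref{eq:drift} and \eqref{eq:xi}, this includes the choices $\T_k^\top g_{k+1}-g_k$ and $\T_k^\top(g_{k+1}-\T_kg_k)$, which need no derivative of the retraction.

\section{Global and superlinear convergence}\label{sec:conv}

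We first state the convexity assumption and introduce two error measures. Three lemmas then lead to the main theorems.

\subsection{Setting and assumptions}

We consider infinite runs of Algorithm~\ref{alg}, so $g_k\ne0$ and $s_k\ne0$ for all $k$. The letter $C$ denotes constants that may depend on the run but not on $k$. The global theorem uses uniform retraction convexity, as do~\cite{RW,HGA}. The lemmas and the local theorem do not.

\begin{assumption}[Uniform retraction convexity]\label{ass}
The iterates lie in a compact set $L$, and there is $m>0$ such that $A_x\succeq mI$ for $x\in L$ and
\[
\frac{d^2}{dt^2}f_{x_k}(ts_k)\ge m\|s_k\|^2\qquad(0\le t\le1,\ k\ge0).
\]
\end{assumption}

For example, this holds for every run when $\M$ is complete, $R$ is the exponential map and $f$ is geodesically strongly convex.

\subsection{Error measures}

Let $A,B\succ0$, and let $\beta_1,\ldots,\beta_n$ be the eigenvalues of $A^{-1}B$. For a parameter $\lambda\ge1$, define
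\begin{equation}\label{eq:measures}
\psi(B,A):=\sum_{i=1}^n\log\frac{1+\beta_i}{2\sqrt{\beta_i}},\qquad
\Phi(g,B,A):=\ip{g}{(B+\lambda A)^{-1}g}.
\end{equation}
The function $\psi$ is the S-divergence~\cite{Sra}. Both quantities are invariant under the substitution $(g,B,A)\mapsto(T^\top g,T^\top BT,T^\top AT)$ for invertible $T$.

The $i$th summand of $\psi$ equals $\log\cosh(\frac12\log\beta_i)$. It is nonnegative and at least $\frac12|\log\beta_i|-\log2$, so
\begin{equation}\label{eq:eig}
\tfrac14e^{-2\psi(B,A)}A\preceq B\preceq4e^{2\psi(B,A)}A.
\end{equation}
It is also $\frac12$-Lipschitz in $\log\beta_i$. If $e^{-\gamma}A\preceq A'\preceq e^\gamma A$, the min--max principle shows that each $\log\beta_i$ changes by at most $\gamma$ when $A$ is replaced by $A'$. Therefore
\begin{equation}\label{eq:lip}
\psi(B,A')\le\psi(B,A)+\tfrac n2\gamma,\qquad \Phi(g,B,A')\le e^\gamma\,\Phi(g,B,A).
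\end{equation}
The constants in \eqref{eq:lip} do not depend on $B$. This is the property that the trace lacks.

\subsection{Technical lemmas}

The first lemma describes the line search when the steps are short. It holds for arbitrary matrices $B_k\succ0$.

\begin{lemma}[Step sizes]\label{lem:step}
Suppose that the iterates lie in a compact set, that $s_k\to0$, and that $A_k\succeq mI$ for some $m>0$ and all large $k$. Put $\bar q_k=\ip{B_ks_k}{s_k}/\ip{A_ks_k}{s_k}$. There is $\theta>0$ such that, for all large $k$,
\[
\theta\min\{1,\bar q_k\}\le\alpha_k\le(2-c_1)\bar q_k .
\]
Along any subsequence on which $\bar q_k\to1$, we eventually have $\alpha_k=1$.
\end{lemma}

The second lemma is pure linear algebra. It shows that a BFGS step can increase $\Phi$ by a large factor only by decreasing $\psi$.

\begin{lemma}[One update]\label{lem:one}
Let $A,B\succ0$, $s\ne0$ and $B^+=\BFGS(B,s,As)$, and put $q=\ip{Bs}{s}/\ip{As}{s}$. There is a number $\omega\ge0$, depending only on $A,B,s$, with the following properties.
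\begin{enumerate}
\item[(i)] The divergence decreases by
\begin{equation}\label{eq:Delta}
\Delta:=\psi(B,A)-\psi(B^+,A)=\log\Bigl(\frac{1+q}{2\sqrt q}+\frac{\omega}{2\sqrt q}\Bigr)\ge0.
\end{equation}
In particular, $\Delta\to0$ forces $q\to1$ and $\omega\to0$.
\item[(ii)] If $B\preceq\beta A$, then $\|(B-A)s\|_{A^{-1}}^2\le\bigl((q-1)^2+(1+\beta)q\omega\bigr)\|s\|_A^2$.
\item[(iii)] Let $g=-Bs/\alpha$, where $t:=\alpha/q\in(0,2]$. Let $g^+=g+As+z$, where $\|z\|_{A^{-1}}\le\nu\|s\|_A$ and $\nu\le1$. Then $\Phi=\Phi(g,B,A)$ and $\Phi^+=\Phi(g^+,B^+,A)$ satisfy
\begin{align}
\Phi^+/\Phi&\le36\,e^{2\Delta},\label{eq:crude}\\
\Phi^+/\Phi&\le\Bigl(1+\frac q\lambda+\omega\Bigr)\Bigl(|t-1|+\sqrt{\lambda\omega/q}+\nu t\Bigr)^2.\label{eq:fine}
\end{align}
\end{enumerate}
\end{lemma}

The third lemma combines these estimates in the Lyapunov function $\log\Phi+\Gamma\psi$, with a suitable constant $\Gamma$. Its errors must tend to zero, but they need not be summable.

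\begin{lemma}[Linear convergence under nonsummable errors]\label{lem:linear}
In addition to the hypotheses of Lemma~\ref{lem:step}, suppose that
\[
\varepsilon_k:=\|s_k\|+\frac{\|y_k-A_ks_k\|}{\|s_k\|}\longrightarrow0,\qquad
\bar\mu:=\limsup_{k\to\infty}\frac{\|\xi_k\|_{A_k^{-1}}}{\|s_k\|_{A_k}}<1.
\]
Then the following hold for all large $k$.
\begin{enumerate}
\item[(i)] Iteration $k$ is regular, and there is a symmetric $\widehat A_k\succeq\frac m2I$ with $\widehat A_ks_k=y_k$ and $\|\widehat A_k-A_k\|\le3\varepsilon_k$.
\item[(ii)] Let $\psi_k=\psi(B_k,\widehat A_k)$, and let $q_k,\omega_k,\Delta_k$ be the quantities of Lemma~\ref{lem:one} for $(\widehat A_k,B_k,s_k)$. Then
\begin{equation}\label{eq:psi}
\psi_{k+1}\le\psi_k-\Delta_k+C(\varepsilon_k+\varepsilon_{k+1}).
\end{equation}
\item[(iii)] There is $\varrho<1$ such that $\|g_k\|\le C\varrho^k$. Moreover, $\|s_k\|\le C\|g_k\|$.
\end{enumerate}
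\end{lemma}

\subsection{Main convergence theorems}

Near a critical point the mismatch becomes small, because it carries a factor of the gradient. The local rate therefore does not depend on the transport.

\begin{theorem}[Superlinear convergence for every transport]\label{thm:local}
Let $\T$ be any vector transport, and let the secant vectors be admissible. Suppose that $s_k\to0$ and $x_k\to x^*$, where $\grad f(x^*)=0$ and $A_{x^*}\succ0$. Then all but finitely many iterations are regular and have $\alpha_k=1$, the sequences $\|B_k\|$ and $\|B_k^{-1}\|$ are bounded, and
\[
\lim_{k\to\infty}\frac{\dist(x_{k+1},x^*)}{\dist(x_k,x^*)}=0.
\]
\end{theorem}

\begin{proof}
We have $g_k\to0$, and $A_k\succeq mI$ for some $m>0$ and all large $k$. By \eqref{eq:taylor}, \eqref{eq:xi} and \eqref{eq:admissible},
\[
\varepsilon_k+\|\xi_k\|/\|s_k\|\le C(\|s_k\|+\|g_k\|)\longrightarrow0.
\]
Thus Lemma~\ref{lem:linear} applies with $\bar\mu=0$, and part (iii) gives $\sum\varepsilon_k<\infty$. Summing \eqref{eq:psi} and using $\psi_k\ge0$, we obtain $\sup\psi_k<\infty$ and $\sum\Delta_k<\infty$.

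By \eqref{eq:eig}, the matrices $B_k$ and $B_k^{-1}$ are bounded. Since $\Delta_k\to0$, we have $q_k\to1$ and $\omega_k\to0$. Lemma~\ref{lem:one}(ii) now yields the Dennis--Mor\'e condition~\cite{DM}
\[
(B_k-\widehat A_k)s_k=o(\|s_k\|).
\]
Also $\bar q_k/q_k\to1$, so Lemma~\ref{lem:step} gives $\alpha_k=1$, that is, $g_k=-B_ks_k$, for all large $k$. Hence, by \eqref{eq:xi},
\[
\T_k^\top g_{k+1}=(\widehat A_k-B_k)s_k+(\widehat y_k-y_k)+\xi_k=o(\|s_k\|)=o(\|g_k\|).
\]
By \eqref{eq:drift}, $\|g_{k+1}\|=o(\|g_k\|)$. This proves the theorem, since $\|\grad f(x)\|$ and $\dist(x,x^*)$ are comparable near the nondegenerate critical point $x^*$.
\end{proof}

We next give two sufficient conditions for global convergence. The first rests on Lemma~\ref{lem:linear}. For the second, a perturbation of the argument of Byrd and Nocedal~\cite{BN} suffices.

\begin{theorem}[Global convergence]\label{thm:global}
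Let Assumption~\ref{ass} hold, and suppose that one of the following conditions is satisfied.
\begin{enumerate}
\item[(i)] $\mu(L)<1$ and $y_k=\widehat y_k+O(\|s_k\|^2)$.
\item[(ii)] $\T_{x,s}^\top\T_{x,s}=I+O(\|s\|^2)$ on $L$, the secant vectors are admissible, and
\[
\liminf_{k\to\infty}\ip{y_k}{s_k}/\|s_k\|^2>0.
\]
\end{enumerate}
Then, for every $B_0\succ0$, the iterates converge to a nondegenerate local minimizer of $f$, and all conclusions of Theorem~\ref{thm:local} hold. The pullback secant meets the requirements on $y_k$ in both cases.
\end{theorem}

\begin{proof}
Assumption~\ref{ass} gives $f(x_{k+1})\ge f(x_k)+\ip{g_k}{s_k}+\frac m2\|s_k\|^2$. Together with \eqref{eq:armijo}, this implies
\[
\frac m2\|s_k\|^2\le(1-c_1)|\ip{g_k}{s_k}|\le\frac{1-c_1}{c_1}\bigl(f(x_k)-f(x_{k+1})\bigr).
\]
Since $f$ is bounded on $L$,
\begin{equation}\label{eq:square}
\sum_k\|s_k\|^2<\infty,\qquad \ip{g_k}{s_k}\longrightarrow0.
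\end{equation}
The last assertion of the theorem follows from $\ip{\widehat y_k}{s_k}\ge m\|s_k\|^2$.

We claim that $\liminf\|g_k\|=0$. In case (i), we have $\varepsilon_k=O(\|s_k\|)\to0$ and $\bar\mu\le\mu(L)<1$, so the claim follows from Lemma~\ref{lem:linear}.

In case (ii), suppose that $\inf\|g_k\|>0$. For all large $k$, the iteration is regular, $\|y_k\|\le C\|s_k\|$ and $\ip{y_k}{s_k}\ge\|s_k\|^2/C$. Define
\[
\Psi(B)=\tr B-\log\det B,\qquad
p_k=\frac{\ip{B_ks_k}{s_k}}{\|s_k\|^2},\qquad
D_k=\frac{\|B_ks_k\|^2}{\ip{B_ks_k}{s_k}}=\frac{\alpha_k\|g_k\|^2}{|\ip{g_k}{s_k}|}.
\]
Taking the trace of the update and using \eqref{eq:bfgs}, we get
\[
\Psi(B_k^+)\le\Psi(B_k)+C-(D_k-\log p_k).
\]
The Cauchy--Schwarz inequality gives $D_k\ge p_k$. By Lemma~\ref{lem:step} and \eqref{eq:square}, also $D_k\ge\Lambda_k\min\{1,p_k\}$ with $\Lambda_k\to\infty$. If $p_k\ge1$, then
\[
D_k-\log p_k\ge D_k-\log D_k\ge D_k/2\ge\Lambda_k/2.
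\]
If $p_k<1$, then $D_k-\log p_k\ge\Lambda_kp_k-\log p_k\ge1+\log\Lambda_k$. Consequently $\Psi(B_k^+)\le\Psi(B_k)-1$ for all large $k$.

The transport multiplies the trace and the determinant by factors $1+O(\|s_k\|^2)$. Since $\tr B\le2\Psi(B)$ and $\Psi(B)\ge1$, it follows that
\[
\Psi(B_{k+1})\le(1+C\|s_k\|^2)\,\Psi(B_k^+)\le(1+C\|s_k\|^2)\bigl(\Psi(B_k)-1\bigr).
\]
By \eqref{eq:square}, the products $P_k=\prod_{j<k}(1+C\|s_j\|^2)$ have a finite limit $P_\infty$. Thus $\Psi(B_k)/P_k$ decreases by at least $1/P_\infty$ at every late iteration. This contradicts $\Psi>0$ and proves the claim.

A subsequence of the iterates therefore converges to a critical point $x^*\in L$. Since $A_{x^*}\succeq mI$, this point is a nondegenerate local minimizer, and $f(x_k)\downarrow f(x^*)$. For small $\delta>0$, the minimum of $f$ on the compact shell $\{\delta\le\dist(x,x^*)\le2\delta\}$ exceeds $f(x^*)$, so late iterates avoid the shell. They cannot cross it, because $\dist(x_k,x_{k+1})\to0$. Hence all late iterates are within $\delta$ of $x^*$. This shows that $x_k\to x^*$, and Theorem~\ref{thm:local} applies.
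\end{proof}

\begin{corollary}[The standard transports]\label{cor}
Let $R$ be any retraction, let $y_k=\widehat y_k$, and let Assumption~\ref{ass} hold. Algorithm~\ref{alg} converges $Q$-superlinearly from every $B_0\succ0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\T_{x,s}=DR_x(s)$.
\item[(ii)] $\M$ is a Riemannian submanifold of a Euclidean space, and $\T_{x,s}$ is the orthogonal projection onto $T_{R_x(s)}\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\mu(L)=0$. In the second, let $\Pi_x$ be the orthogonal projector onto $T_x\M$, and put $x_+=R_x(s)$. For a unit vector $v\in T_x\M$,
\[
\|\Pi_{x_+}v\|^2=1-\|(\Pi_x-\Pi_{x_+})v\|^2=1+O(\|s\|^2).
\]
The two cases thus fall under parts (i) and (ii) of Theorem~\ref{thm:global}.
\end{proof}

\begin{remark}
Part (i) of the corollary is not a case of near isometry. Already on the real line, $R_x(s)=x+s+s^2$ gives $DR_x(s)=1+2s$.
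\end{remark}

\section{Sharpness of the threshold}\label{sec:sharp}

We now show that the bound $\mu(L)<1$ cannot be relaxed. In the example, the transport tilts each search direction just enough to create the next short step. It also inflates the radial curvature estimate faster than BFGS can correct it.

\begin{theorem}[Failure above the threshold]\label{thm:counter}
Let $\M=\R^2$, $f(x)=\frac12\|x\|^2$, $R_x(s)=x+s$ and $y_k=\widehat y_k$. For every $\eta>0$, there are a smooth, everywhere invertible vector transport and initial data $x_0$, $B_0\succ0$ with the following properties.
\begin{enumerate}
\item[(i)] Assumption~\ref{ass} holds on $L=\{\|x\|\le\|x_0\|\}$, and $\mu(L)\le1+\eta$.
\item[(ii)] For all $c_1,c_2,\tau$ and both line search rules, every iteration is regular, and $\alpha_k=1$ is the exact minimizer of $\varphi_k$.
\item[(iii)] $\|g_k\|\to1$.
\end{enumerate}
\end{theorem}

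\begin{proof}
Fix $\kappa>0$ with $\sqrt{1+4\kappa^2}<1+\eta$. For $x$ near the unit circle, put
\[
r=\|x\|,\qquad w=\kappa(r^2-1),\qquad \sigma=w/r,\qquad c=\sqrt{1-\sigma^2}.
\]
Let $\hat x=x/r$, and let $\hat t$ be the rotation of $\hat x$ by $+\pi/2$. Define the orthonormal pair
\[
u=c\,\hat t-\sigma\hat x,\qquad v=\sigma\hat t+c\,\hat x .
\]
Then $x=-wu+rc\,v$ and $\hat t=cu+\sigma v$. For $w>0$, set
\[
H(x)=uu^\top+\kappa w\,\hat t\hat t^\top\succ0.
\]
We construct a transport for which $B_k^{-1}=H(x_k)$ at every iteration.

\emph{One iteration.} Suppose that $B^{-1}=H(x)$ and $w>0$ is small. Since $\hat t\perp x$, the search direction is $-H(x)x=wu$. The unit step reaches $x_+=rc\,v$, which is orthogonal to $u$. It is therefore the exact minimizer on the line, and both (W) and (A) select it. Marking quantities at $x_+$ by a subscript $+$, we have
\begin{equation}\label{eq:next}
r_+=rc=\sqrt{r^2-w^2},\qquad w_+=w(1-\kappa w),\qquad \hat x_+=v,\qquad \hat t_+=u.
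\end{equation}
Here $y=s=wu$, so \eqref{eq:bfgs} gives $(B^+)^{-1}=uu^\top+\kappa w\sigma^2vv^\top$. Also $u_+=c_+u-\sigma_+v$. In the basis $(u,v)$, with $p=(c_+^2+\kappa w_+)^{1/2}$, we obtain
\[
(B^+)^{-1}=\begin{pmatrix}1&0\\0&\kappa w\sigma^2\end{pmatrix},\qquad
H(x_+)=\begin{pmatrix}p^2&-c_+\sigma_+\\-c_+\sigma_+&\sigma_+^2\end{pmatrix}.
\]
Define
\[
K(w)=\begin{pmatrix}p&0\\[2pt]-\dfrac{c_+\sigma_+}{p}&\dfrac{(1-\kappa w)^{3/2}}{cp}\end{pmatrix}.
\]
By \eqref{eq:next}, $(1-\kappa w)^3\,w\sigma^2/c^2=w_+\sigma_+^2$. Multiplying out then gives
\begin{equation}\label{eq:match}
K(w)\,(B^+)^{-1}K(w)^\top=H(x_+).
\end{equation}

\emph{The transport.} The entries of $K$ are analytic functions of $w$ near $0$, and
\[
K(w)=I+wN_0+O(w^2),\qquad N_0=\begin{pmatrix}\kappa/2&0\\-1&-2\kappa\end{pmatrix}.
\]
Hence $w^{-1}\log K(w)$ is analytic near $0$, with value $N_0$ at $0$. Let $N(x)$ be the operator that has this matrix in the basis $(u,v)$. Choose a small $w_0\in(0,1/\kappa)$ and a smooth function $\chi:\R^2\to[0,1]$ that equals $1$ where $|w|\le w_0$ and vanishes where $|w|\ge2w_0$. Set
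\[
\T_{x,s}=\exp\bigl(\chi(x)\ip{u(x)}{s}\,N(x)\bigr),
\]
with $\T_{x,s}=I$ outside the support of $\chi$. This map is smooth in $(x,s)$, invertible, and equal to $I$ at $s=0$.

We have $A_x=I$ and $\xi(x,s)=\chi(x)\ip us\,N(x)^\top x+O(\|s\|^2)$. On the unit circle $x=v$, so $\|N(x)^\top x\|=\sqrt{1+4\kappa^2}$ there. By continuity, $\mu(L)\le1+\eta$ if $w_0$ is small enough.

\emph{The run.} Take $x_0$ with $w(x_0)=w_0$, and let $B_0=H(x_0)^{-1}$. If $0<w\le w_0$ and $s=wu$, then $\T_{x,s}$ has the matrix $K(w)$. By \eqref{eq:next}, \eqref{eq:match} and induction,
\[
B_k^{-1}=H(x_k),\qquad w_{k+1}=w_k(1-\kappa w_k).
\]
Thus $w_k\downarrow0$ and $\|g_k\|=\|x_k\|\downarrow1$. Assumption~\ref{ass} holds with $m=1$.
\end{proof}

In this example $\|s_k\|=w_k\sim1/(\kappa k)$. The step lengths are square summable but not summable, and the iterates wind infinitely often around the unit circle.

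\begin{remark}[Locking does not prevent failure]\label{rem:lock}
A variant in $\R^3$, with the same $f$, $R$ and secant, satisfies $\T_{x,s}s=DR_x(s)s=s$. This is the locking condition of~\cite{HGA}. For $s\ne0$, let $u=s/\|s\|$ and $x^\perp=x-\ip xu u$. When $x^\perp\neq0$, let $v=x^\perp/\|x^\perp\|$ and $b=v\times u$. Let $\T_{x,s}$ fix $u$ and act in the basis $(b,v)$ by $I+\tilde\chi\,(K(\|s\|)-I)$. Here $\tilde\chi\in[0,1]$ is a smooth function of $(\|s\|,\|x^\perp\|)$ that equals $1$ if $\|s\|\le w_0$ and $\|x^\perp\|\ge1$, and vanishes if $\|s\|\ge2w_0$ or $\|x^\perp\|\le\frac12$. With $\T_{x,0}=I$, this transport is invertible and satisfies \eqref{eq:transport}, but it is not differentiable at $s=0$.

Take any unit vector $\hat t\perp x$, define $u,v$ as in the proof, and let $B^{-1}=uu^\top+bb^\top+\kappa w\,\hat t\hat t^\top$. The step is again $wu$, and $(B^+)^{-1}=uu^\top+bb^\top+\kappa w\sigma^2vv^\top$. Identity \eqref{eq:match}, applied in the plane $(b,v)$, shows that the next matrix has the same form with $\hat t_+=b$. So again $\|g_k\|\to1$.
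\end{remark}

\section{Concluding remarks}\label{sec:concl}

Riemannian BFGS does not need an isometric transport. With the differentiated retraction or the projection, it has the global and superlinear convergence of its Euclidean counterpart on uniformly retraction-convex problems. For a general transport the local rate is still superlinear, and global convergence holds when the mismatch constant is below the sharp threshold $1$.

Our results are asymptotic and finite-dimensional. They concern the symmetric form of the method. The variant $B\mapsto\T B\T^{-1}$ of~\cite{AMS,QGA} loses symmetry for non-isometric transports and is not covered. We also leave open the borderline case $\mu(L)=1$, and the question of whether locking alone suffices when the transport is smooth at $s=0$, unlike the one in Remark~\ref{rem:lock}.

\appendix
\section{Proofs of the technical lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:step}}

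Put $a_k=\ip{A_ks_k}{s_k}\ge m\|s_k\|^2$ and $\zeta_k=\bar q_k/\alpha_k$. Since $g_k=-B_ks_k/\alpha_k$, we have $\ip{g_k}{s_k}=-\zeta_ka_k$. By \eqref{eq:taylor}, the Armijo condition gives
\[
(1-c_1)\zeta_k\ge\tfrac12+o(1).
\]
Hence $\alpha_k/\bar q_k\le2(1-c_1)+o(1)\le2-c_1$ for large $k$.

Under (W), the curvature condition and \eqref{eq:taylor} give $(1-c_2)\zeta_k\le1+o(1)$. Under (A), either $\alpha_k=1$, or the step $s_k/\tau$ violates \eqref{eq:armijo}. In the latter case $(1-c_1)\zeta_k\le\frac1{2\tau}+o(1)$. Thus, for large $k$, either $\alpha_k=1$ or $\zeta_k\le C$. This is the lower bound.

Now let $\bar q_k\to1$ along a subsequence. Then $\alpha_k$ is bounded away from zero, so $d_k=s_k/\alpha_k\to0$. Moreover $\varphi_k'(0)=-\bar q_k\ip{A_kd_k}{d_k}$, and \eqref{eq:taylor} yields
\[
\varphi_k(1)-\varphi_k(0)=\bigl(\tfrac12+o(1)\bigr)\varphi_k'(0),\qquad
\varphi_k'(1)=o(|\varphi_k'(0)|).
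\]
Since $c_1<\frac12$, both rules eventually select $\alpha_k=1$.\qed

\subsection{Proof of Lemma~\ref{lem:one}}

All statements are invariant under linear changes of coordinates and under a common rescaling of $s,g,z$. We may therefore assume that $A=I$ and that $s$ is the first coordinate vector. Write
\[
B=\begin{pmatrix}q&b^\top\\ b&S+bb^\top/q\end{pmatrix},\qquad S\succ0 .
\]
Then $B^+=\diag(1,S)$ and $\det B=q\det S$. For $\ell\ge1$, define
\[
\omega_\ell=\frac{b^\top(I+S/\ell)^{-1}b}{q},\qquad \omega=\omega_1 .
\]
Since $I+S/\ell\succeq(I+S)/\ell$, we have $\omega_\ell\le\ell\omega$. Taking the Schur complement of the first entry of $B+\ell I$ and applying the rank-one determinant formula, we find
\begin{equation}\label{eq:det}
\det(B+\ell I)=(\ell+q+\omega_\ell)\det(S+\ell I).
\end{equation}
The lower right block of $B+\ell I$ has determinant $(1+\omega_\ell/\ell)\det(S+\ell I)$. Cramer's rule therefore gives
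\begin{equation}\label{eq:cramer}
\ip{s}{(B+\ell I)^{-1}s}=\frac{1+\omega_\ell/\ell}{\ell+q+\omega_\ell}.
\end{equation}

\emph{(i)} We have $\psi(B,I)=\log\det\frac{B+I}{2}-\frac12\log\det B$. Thus \eqref{eq:Delta} follows from \eqref{eq:det} with $\ell=1$ and $\det(B^++I)=2\det(S+I)$. The remaining assertions hold because $(1+q)/(2\sqrt q)\ge1$, and this ratio tends to $1$ only if $q\to1$.

\emph{(ii)} We have $\|(B-I)s\|^2=(q-1)^2+\|b\|^2$. Since $S\preceq\beta I$, also $\|b\|^2\le(1+\beta)q\omega$.

\emph{(iii)} From $B(B+\lambda I)^{-1}B=B-\lambda I+\lambda^2(B+\lambda I)^{-1}$ and \eqref{eq:cramer},
\[
\alpha^2\Phi=q-\lambda+\frac{\lambda(\lambda+\omega_\lambda)}{\lambda+q+\omega_\lambda}
=\frac{q(q+\omega_\lambda)}{\lambda+q+\omega_\lambda}.
\]
Let $|\cdot|_+$ be the norm defined by $(B^++\lambda I)^{-1}$. Since $\alpha(g+s)=(q(t-1),-b)$,
\[
\alpha^2|g+s|_+^2=\frac{q^2(t-1)^2}{1+\lambda}+\frac{q\omega_\lambda}{\lambda}
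\le\frac q\lambda\bigl(q(t-1)^2+\omega_\lambda\bigr).
\]
Also $\alpha|z|_+\le\nu tq/\sqrt\lambda$. The triangle inequality now yields
\[
\Bigl(\frac{\Phi^+}{\Phi}\Bigr)^{1/2}\le
\Bigl(1+\frac q\lambda+\frac{\omega_\lambda}{\lambda}\Bigr)^{1/2}\,
\frac{\bigl(q(t-1)^2+\omega_\lambda\bigr)^{1/2}+\nu t\sqrt q}{(q+\omega_\lambda)^{1/2}}.
\]
Together with $\omega_\lambda\le\lambda\omega$, this gives \eqref{eq:fine}. Since $|t-1|\le1$ and $\nu t\le2$, the last fraction is at most $3$. Hence
\[
\frac{\Phi^+}{\Phi}\le9(1+q+\omega)\le36\,\frac{(1+q+\omega)^2}{4q}=36\,e^{2\Delta},
\]
which is \eqref{eq:crude}.\qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Throughout the proof, $k$ is sufficiently large.

\emph{(i)} Put $h_k=y_k-A_ks_k$ and
\[
\widehat A_k=A_k+\frac{h_ks_k^\top+s_kh_k^\top}{\|s_k\|^2}-\frac{\ip{h_k}{s_k}}{\|s_k\|^4}s_ks_k^\top .
\]
Then $\widehat A_ks_k=y_k$ and $\|\widehat A_k-A_k\|\le3\varepsilon_k$. Hence $\widehat A_k\succeq\frac m2I$ and $\ip{y_k}{s_k}>0$. By \eqref{eq:drift}, $\T_k$ is invertible, so the iteration is regular.

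\emph{(ii)} By \eqref{eq:drift} and part (i), there are numbers $\gamma_k=C(\varepsilon_k+\varepsilon_{k+1})\to0$ such that
\begin{equation}\label{eq:move}
e^{-\gamma_k}\widehat A_k\preceq\T_k^\top\widehat A_{k+1}\T_k\preceq e^{\gamma_k}\widehat A_k .
\end{equation}
Since $\T_k^\top B_{k+1}\T_k=B_k^+$, invariance and \eqref{eq:lip} give
\begin{equation}\label{eq:psistep}
\psi_{k+1}=\psi\bigl(B_k^+,\T_k^\top\widehat A_{k+1}\T_k\bigr)\le\psi_k-\Delta_k+\tfrac n2\gamma_k .
\end{equation}

\emph{(iii)} Choose $\rho<1$ and $\lambda\ge1$ with $(1+1/\lambda)\bar\mu^2<\rho$, and use this $\lambda$ in \eqref{eq:measures}. Put
\[
\Phi_k=\Phi(g_k,B_k,\widehat A_k),\qquad \Phi_k^+=\Phi(\T_k^\top g_{k+1},B_k^+,\widehat A_k).
\]
Invariance, \eqref{eq:lip} and \eqref{eq:move} give $\Phi_{k+1}\le e^{\gamma_k}\Phi_k^+$.

We check the hypotheses of Lemma~\ref{lem:one}(iii). By \eqref{eq:xi} and \eqref{eq:taylor},
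\[
\T_k^\top g_{k+1}=g_k+\widehat A_ks_k+z_k,\qquad z_k=\xi_k+\widehat y_k-y_k=\xi_k+o(\|s_k\|).
\]
Hence $\nu_k:=\|z_k\|_{\widehat A_k^{-1}}/\|s_k\|_{\widehat A_k}$ satisfies $\limsup\nu_k\le\bar\mu<1$. Since $\bar q_k/q_k\to1$, Lemma~\ref{lem:step} gives $t_k:=\alpha_k/q_k\le2$. In particular,
\[
\|g_k\|\,\|s_k\|\ge-\ip{g_k}{s_k}=\frac{\ip{\widehat A_ks_k}{s_k}}{t_k}\ge\frac m4\|s_k\|^2,
\]
which proves $\|s_k\|\le C\|g_k\|$.

We claim that there is $\Delta_*>0$ such that, for all large $k$,
\begin{equation}\label{eq:good}
\Delta_k\le\Delta_*\quad\Longrightarrow\quad\Phi_k^+\le\rho\,\Phi_k .
\end{equation}
Otherwise there is a subsequence on which $\Delta_k\to0$ and $\Phi_k^+>\rho\Phi_k$. On it, $q_k\to1$ and $\omega_k\to0$. By Lemma~\ref{lem:step}, eventually $\alpha_k=1$, so $t_k\to1$. Then \eqref{eq:fine} gives $\limsup\Phi_k^+/\Phi_k\le(1+1/\lambda)\bar\mu^2<\rho$ along the subsequence, a contradiction.

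Set $\Gamma=2+\Delta_*^{-1}\log(36/\rho)$. Using \eqref{eq:good} when $\Delta_k\le\Delta_*$, and \eqref{eq:crude} otherwise, we obtain
\[
\log\Phi_k^+\le\log\Phi_k+\log\rho+\Gamma\Delta_k .
\]
Adding $\Gamma$ times \eqref{eq:psistep} cancels $\Delta_k$. Thus $V_k:=\log\Phi_k+\Gamma\psi_k$ satisfies
\[
V_{k+1}\le V_k+\log\rho+\bigl(1+\tfrac n2\Gamma\bigr)\gamma_k\le V_k+\tfrac12\log\rho .
\]
Finally, \eqref{eq:eig}, $\psi_k\ge0$ and $\Gamma\ge2$ give
\[
\|g_k\|^2\le\|B_k+\lambda\widehat A_k\|\,\Phi_k\le Ce^{2\psi_k}\Phi_k\le Ce^{V_k}\le C\rho^{k/2}.
\]
This proves (iii) with $\varrho=\rho^{1/4}$.\qed

\end{document}
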